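\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\GL}{\mathrm{GL}}

\begin{document}

\title{On Pisot's $d$-th root conjecture for P-recursive sequences\\ over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the function field form of Pisot's $d$-th root conjecture holds, in characteristic zero, for all sequences satisfying a linear recurrence with \emph{polynomial} coefficients. If every term of such a P-recursive sequence is a $d$-th power, then the sequence is the $d$-th power of a P-recursive sequence, up to a P-recursive factor with values in the constant field. We also show that a set of indices of positive density gives the same conclusion along an arithmetic progression. As a consequence, a sequence of rational functions equal to $1$ at the origin is P-recursive as soon as its $d$-th power is.
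\end{abstract}

\noindent{\bf AMS Classification scheme numbers}: 11B37, 11R58, 12H10, 33F10, 39A06

\section{Introduction}

Many families of polynomials in combinatorics and physics are \emph{P-recursive}: they satisfy a linear recurrence whose coefficients are polynomials in the index. This is the case for the classical orthogonal polynomials, and for the coefficients of any diagonal of a rational function depending on parameters~\cite{Lipshitz}. Their generating series are D-finite, and D-finite series are closed under the Hadamard product~\cite{Stanley}. In particular, if $b(n)$ is P-recursive, then $b(n)^d$ is a P-recursive sequence all of whose terms are $d$-th powers.

Pisot conjectured the converse for recurrences with \emph{constant} coefficients over a number field: if all the terms are $d$-th powers in that field, one can choose $d$-th roots which again satisfy such a recurrence. After work of Rumely and van der Poorten~\cite{RvdP}, this was proved by Zannier~\cite{Zannier}, and extended to more general equations in~\cite{FZ}. Two further directions have been put forward:
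\begin{itemize}
\item Dimitrov~\cite{Dimitrov}, along with his conjectures on Hadamard quotients of $G$-functions and of diagonals, suggested asking Pisot's question beyond rational series.
\item Guo, Sun and Wang~\cite{GSW} formulated the conjecture over a function field. There the constants are all $d$-th powers, so the conclusion has to be $a(n)=c(n)\,b(n)^d$ with $c(n)$ in the constant field. They proved it for recurrences with constant coefficients, under a non-triviality assumption.
\end{itemize}
The theorems just quoted concern exponential polynomials, and rely on the fact that the points $(\beta_1^n,\ldots,\beta_r^n)$ lie in a finitely generated subgroup of a torus. With polynomial coefficients, the torus becomes a general linear algebraic group, and the number of distinct poles of the $n$-th term may grow with $n$. The estimates for $S$-units used in~\cite{GSW} then no longer apply.

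In this paper we prove the function field statement for \emph{all} P-recursive sequences, with no assumption on the recurrence and in any number of variables. The problem for P-recursive sequences over number fields is not settled here (see Section~\ref{versus}).

Several ingredients are borrowed. Treating multiple zeros as common zeros of a function and its derivative is the method of Corvaja and Zannier~\cite{CZ}, also used in~\cite{GSW}. Curves tangent to many hyperplanes satisfy differential equations, as in Vojta's work on B\"uchi's problem~\cite{Vojta} and in~\cite{DR}. In our situation the hyperplanes are the shifts of the sequence, and difference Galois theory guarantees that the sequence does \emph{not} satisfy the differential equation that we construct.

\section{Recalls on P-recursive sequences and on their rings}

\subsection{Definition of a P-recursive sequence}

All fields have characteristic zero. A sequence $a$ with values in a field $K$ is \emph{P-recursive over $K$} if
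\begin{equation}
p_0(n)\,a(n)+p_1(n)\,a(n+1)+\cdots+p_r(n)\,a(n+r)=0
\end{equation}
for all large $n$, with $p_j\in K[x]$ not all zero. This class is closed under sums, termwise products, interlacing, changes of finitely many terms, and taking \emph{sections modulo $m$}, that is, the sequences $a(mn+n_0)$ with $0\le n_0<m$~\cite{Stanley}. The values of a P-recursive sequence lie in a finitely generated field. A $K$-valued sequence which is P-recursive over an extension of $K$ is P-recursive over $K$, as one sees by expanding the $p_j$ in a basis of the extension.

In the proofs we identify sequences which agree for large $n$. The shift $(\sigma a)(n)=a(n+1)$ is then an automorphism of the ring of sequences, which contains $K(x)$ through $x(n)=n$. A sequence $f$ is P-recursive exactly when the $K(x)$-vector space $M(f)$ spanned by its shifts has finite dimension. A nonzero sequence $h$ is \emph{hypergeometric} if $\sigma h=\rho\,h$ with $\rho\in K(x)^*$.

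\subsection{Unique factorization for the Hadamard product}

Let $\Omega$ be an algebraically closed field, and let $\partial$ be a derivation of $\Omega$, acting termwise on sequences. It commutes with $\sigma$. For $A\in\GL_r(\Omega(x))$, let $Y(n)\in\GL_r(\Omega)$ satisfy $Y(n+1)=A(n)Y(n)$ for large $n$. We consider the rings of sequences generated by the entries of $Y$ and of its derivatives:
\begin{equation}\label{rings}
R_s=\Omega(x)\bigl[\,Y,\ \partial Y,\ \ldots,\ \partial^sY,\ 1/\det Y\,\bigr],
\qquad R_\infty=\bigcup_{s\ge0}R_s .
\end{equation}
Their elements are P-recursive, and $\sigma R_s=R_s$. In the Appendix we derive the following from standard Picard--Vessiot theory.

\medskip\noindent{\bf Lemma 1.} {\em Let $a$ be P-recursive over $\Omega$. There is an integer $m\ge 1$ such that every section of $a$ modulo $m$ belongs to a ring $R_0$ as in \eqref{rings} with the following properties.}
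\begin{itemize}
\item[(R1)] {\em $R_0$ is a unique factorization domain, its units are hypergeometric, and $\Omega(x)$ is algebraically closed in its field of fractions.}
\item[(R2)] {\em $R_{s+1}$ is a polynomial ring over $R_s$ (possibly in zero variables).}
\item[(R3)] {\em The only $\sigma$-stable ideals of $R_s$ are $0$ and $R_s$.}
\item[(R4)] {\em A finite-dimensional $\Omega(x)$-subspace of $R_\infty$ which is stable under $\sigma^l$, for some $l\ge1$, is stable under $\sigma$.}
\end{itemize}

\subsection{Shifts in general position}

A set $E\subset\mathbb N$ has \emph{density zero} if its proportion in an interval tends to $0$, uniformly, as the length of the interval grows.\footnote{That is, its upper Banach density vanishes. This is stronger than having natural density zero.} If $E$ does not have density zero, a limit along an ultrafilter of normalized counting measures gives a finitely additive, translation invariant probability measure $\mu$ on all subsets of $\mathbb N$, with $\mu(E)>0$. We fix such a measure and call a set \emph{null} if its measure is $0$. For a finite set $J\subset\mathbb N$ containing $0$, we write
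\begin{equation}
E_J=\{\,n\in\mathbb N\ :\ n+j\in E\ \text{ for all } j\in J\,\}.
\end{equation}
The next lemma is a linear form of the density arguments of~\cite{Methfessel,BGT}.

\medskip\noindent{\bf Lemma 2.} {\em Let $R_\infty$ be as in Lemma 1, and let $f\in R_\infty$ be nonzero.}
\begin{itemize}
\item[(a)] {\em If $E_J$ is not null, then the set of $j\ge 1$ such that $E_{J\cup\{j\}}$ is not null is itself not null.}
\item[(b)] {\em If $W$ is a proper subspace of $M(f)$, the set of $j$ with $\sigma^jf\in W$ is null.}
\item[(c)] {\em The set of $n$ with $f(n)=0$ is null.}
\end{itemize}

For (a), take a maximal family $j_1,\ldots,j_p$ such that the translates $E_J-j_i$ have pairwise null intersections. It is finite, since $p\,\mu(E_J)\le1$. For every large $j$ there is an $i$ such that $l=j-j_i$ satisfies $\mu(E_J\cap(E_J-l))>0$. The set of such $l$ therefore has measure at least $1/p$, and $E_J\cap(E_J-l)\subset E_{J\cup\{l\}}$.

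For (b), let $W\subset M(f)$ have minimal dimension among the subspaces for which $S=\{j:\sigma^jf\in W\}$ is not null. By (a), $S\cap(S-l)$ is not null for some $l\ge1$. Minimality gives $W\cap\sigma^{-l}W=W$, so $W$ is $\sigma$-stable by (R4). It contains a shift of $f$, hence $W=M(f)$.

For (c), suppose that the zero set $E$ is not null. By (a) and (b) we can build $J$, one element at a time, so that $E_J$ is not null and the $\sigma^jf$ with $j\in J$ form a basis of $M(f)$. Put $r=\dim M(f)$. For large $n\in E_J$ we get $f(n)=\cdots=f(n+r-1)=0$, and the recurrence gives $f=0$, a contradiction.

Since $\mu$ is arbitrary, the null sets in (b) and (c) have density zero.

\section{The main results}

From now on $k$ is an algebraically closed field, $K$ is a finitely generated extension of $k$, and $d\ge2$.

\medskip\noindent{\bf Theorem 1.} {\em Let $a$ be P-recursive over $K$. Every $a(n)$ is a $d$-th power in $K$ if and only if
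\begin{equation}\label{main}
a(n)\,=\,c(n)\cdot b(n)^d
\end{equation}
for all $n$, where $b$ is P-recursive over $K$ and $c$ is P-recursive over $k$.}

\medskip
The factor $c$ cannot be omitted. The numbers $n+1$ are squares in $k$, but no choice of their square roots lies in a finitely generated field. An instance of \eqref{main} is Clausen's formula for the Legendre polynomials,
\begin{equation}
\sum_{j=0}^{n}\binom{n+j}{2j}\binom{2j}{j}^{2}\Bigl(\frac{t^2-1}{4}\Bigr)^{j}\,=\,P_n(t)^2 .
\end{equation}
Theorem~1 says that a P-recursive sequence of squares always comes from an identity of this kind.

We first remove the factor $c$ under a normalization. We then state a more precise form of Theorem~1, and give the proof in the third subsection.

\subsection{From the factorization to exact Hadamard roots}

\noindent{\bf Corollary.} {\em Let $b_n\in k(t_1,\ldots,t_p)$ be rational functions which are regular at the origin, with $b_n(0)=1$. If the sequence $(b_n^d)$ is P-recursive, then so is the sequence $(b_n)$.}

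\medskip
In other words, $\sum b_n(t)z^n$ is D-finite in $z$ as soon as its $d$-th Hadamard power is.

Indeed, Theorem~1 gives $b_n^d=c(n)\beta(n)^d$ with $c$ and $\beta$ P-recursive. Hence $\beta(n)=\lambda(n)\,b_n$, where $\lambda(n)\in k$ and $c\,\lambda^d=1$. Write a recurrence for $\beta$ with coefficients in $k[x,t_1,\ldots,t_p]$, and choose a monomial in the $t_i$ of least total degree among those occurring in these coefficients. Expanding at the origin and extracting this monomial gives a nontrivial recurrence for $\lambda$. Therefore $b_n=c(n)\lambda(n)^{d-1}\beta(n)$ is P-recursive.

\subsection{A generalization to sets of positive density}

\noindent{\bf Theorem 2.} {\em Let $a$ be P-recursive over $K$. There is an integer $m\ge1$ such that every section $a'$ of $a$ modulo $m$ satisfies at least one of the following:}
\begin{itemize}
\item {\em the set of $n$ such that $a'(n)$ is a $d$-th power in $K$ has density zero;}
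\item {\em $a'(n)=c(n)\,b(n)^d$ for all large $n$, with $c$ P-recursive over $k$ and $b$ P-recursive over the algebraic closure $\overline K$.}
\end{itemize}

Theorem~1 follows. Its ``if'' part is clear. Conversely, if all terms are $d$-th powers, the second alternative holds for every section. Interlacing and adjusting finitely many terms gives \eqref{main}, with $b$ taking values in a finite Galois extension $K'$ of $K$. When $c(n)\ne0$ we have $b(n)\in K$, because $a(n)/c(n)$ is a $d$-th power in $K$ and $K$ contains the roots of unity. So we may replace $b$ by the P-recursive sequence $\mathrm{Tr}_{K'/K}(b)/[K':K]$.

It is enough to prove Theorem~2 when $K/k$ has transcendence degree one. Degree zero is trivial. In degree $p\ge2$ we argue by induction. By Lemmas~1 and~2(c), after passing to sections we may assume that the zeros of $a$ have density zero, since a section which is eventually zero satisfies the second alternative. Let $k_1\subset\overline K$ be algebraically closed of transcendence degree $p-1$ over $k$. By the theorem for $Kk_1/k_1$, we only need to treat sections of the form $c_1b_1^d$, with $c_1$ P-recursive over $k_1$ and $b_1$ over $\overline K$. Let $K'$ be a finite extension of $K$ containing the values of $b_1$ and $c_1$. Whenever $c_1(n)b_1(n)^d$ is a nonzero $d$-th power in $K$, the element $c_1(n)$ is a $d$-th power in $K'\cap k_1$. This field is finitely generated over $k$, of transcendence degree less than $p$, and the induction hypothesis applies to $c_1$.

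\subsection{Proof}

Let $K=k(C)$, with $C$ a smooth projective curve. We write $v$ for the normalized valuations of $K/k$, so that $\sum_v v(y)=0$ for $y\in K^*$. The \emph{degree} of $y$ is its number of poles, counted with multiplicity. Since integers are constants, for a fixed $\rho\in K(x)$ the degree of $\rho(n)$ is bounded independently of $n$.

Let $\Omega=\overline K$, and let $\partial=d/dt$ for some $t\in K\setminus k$. Its kernel on $\Omega$ is $k$. We put $\ord_v\partial=v(\partial t_v)$, where $t_v$ is a uniformizer at $v$. This is zero for all but finitely many $v$, and
\begin{equation}\label{der}
v(\partial y)\,\ge\, v(y)-1+\ord_v\partial,
\qquad\quad
v(\partial y)\,\ge\,\ord_v\partial\quad\text{if } v(y)=0 .
\end{equation}

Take $m$ from Lemma~1 and replace $a$ by one of its sections. We assume that $a\ne0$ and that the first alternative of Theorem~2 fails. By Lemma~2(c), we can then fix $\mu$ so that
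\begin{equation}
E=\{\,n\ :\ a(n)\ \text{is a nonzero $d$-th power in } K\,\}
\end{equation}
is not null. By (R1) we can factor $a$ in $R_0$ as
\begin{equation}\label{fact}
a\,=\,u\cdot b^d\cdot\prod_i f_i^{\,\nu_i},\qquad 0<\nu_i<d,
\end{equation}
where $u$ is a unit, hence hypergeometric, and the $f_i$ are pairwise non-associate primes.

We may replace $K$ by a finite extension, keeping the same set $E$. So we assume that $A$, $Y$, $u$, $b$ and the $f_i$ are defined over $K$. From now on $R_s$ denotes the $K(x)$-algebra with the generators \eqref{rings}, and the spaces $M(f)$ are taken over $K(x)$. The former rings are obtained from the new ones by the free extension $\Omega\otimes_K-$. Hence the new rings are domains in which the $f_i$ are prime, and (R3), (R4) and Lemma~2 remain true.

Let $\mathcal F$ be the field of fractions of $R_\infty$. By Lemma~2(c), a nonzero element of $\mathcal F$ has a well-defined nonzero value in $K$ at every $n$ outside a null set. Put
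\begin{equation}
k'=\{\,y\in\mathcal F\ :\ \partial y=0\,\}.
\end{equation}
The elements of $k'$ take their values in $k$. By (R1) and (R2), $K(x)$ is algebraically closed in $\mathcal F$, so $k(x)$ is algebraically closed in $k'$. Recall that elements of a differential field are linearly dependent over its constants exactly when their Wronskian vanishes. Thus $K$ and $k'$ are linearly disjoint over $k$, and their compositum in $\mathcal F$ is the function field $k'(C)$ of $C$ over $k'$. It is stable under $\sigma$ and $\partial$.

\subsubsection*{Step 1. Sequences of bounded degree}

\noindent{\bf Lemma 3.} {\em Let $w\in\mathcal F^*$, and let $S$ be a set which is not null.}
\begin{itemize}
\item[(a)] {\em If the $w(n)$, $n\in S$, lie in a finite-dimensional $k$-subspace $L$ of $K$, then $w$ lies in the $k'$-span of $L$.}
\item[(b)] {\em If the $w(n)$, $n\in S$, are $d$-th powers of bounded degree, then $w\in k'(C)$, and its order at every place of $k'(C)/k'$ is divisible by $d$.}
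\end{itemize}

For (a), let $y_1,\ldots,y_q$ be a basis of $L$. The Wronskian of $y_1,\ldots,y_q,w$ vanishes on a set which is not null, so it is zero in $\mathcal F$. The $y_i$ are independent over $k'$, and (a) follows.

For (b), Riemann--Roch gives a finite-dimensional space $L$ such that all the $w(n)$, $n\in S$, and their $d$-th roots, are quotients of two elements of $L$. The Wronskian of the $2q$ elements $y_i$, $wy_i$ then vanishes, so that
\begin{equation}
w=\frac{\sum\alpha_iy_i}{\sum\beta_iy_i},\qquad \alpha_i,\beta_i\in k' .
\end{equation}
Let $Z$ be the set of points $(\alpha,\beta)$ of affine $2q$-space for which
\[
\Bigl(\sum\alpha_iy_i\Bigr)\Bigl(\sum\beta'_iy_i\Bigr)^d=\Bigl(\sum\beta_iy_i\Bigr)\Bigl(\sum\alpha'_iy_i\Bigr)^d
\]
has a solution $(\alpha',\beta')$ with $\beta'\ne0$. It is constructible over $k$, by Chevalley's theorem. After a null set is removed from $S$, the points $(\alpha(n),\beta(n))$, $n\in S$, lie in $Z$ and on the $k$-variety with generic point $(\alpha,\beta)$. They are Zariski dense in this variety by Lemma~2(c). Hence $Z$ contains its generic point, and $w$ is a $d$-th power in $\overline{k'}(C)$. Algebraic extensions of the constant field are unramified, which proves (b).

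\subsubsection*{Step 2. The factors which divide their derivative}

\noindent{\bf Lemma 4.} {\em Let $f\in R_0$ be nonzero, with $\partial f=\chi f$ for some $\chi\in R_\infty$. Then $f=c\,h$, where $h$ is hypergeometric over $K$ and $c$ is P-recursive over $k$.}

\medskip
Put $w=\sigma f/f$ and $\gamma=\partial w/w=\sigma\chi-\chi$. We are going to show that
\begin{equation}\label{goal}
\gamma=\partial\rho/\rho\qquad\text{for some }\rho\in K(x)^* .
\end{equation}
This is enough. Let $h$ be hypergeometric with $\sigma h=\rho h$. Then $\chi-\partial h/h$ is invariant under $\sigma$, so it equals some $\kappa\in K$, and $\partial(f/h)=\kappa\,f/h$. Multiplying $h$ by one nonzero value of $f/h$, at a large index, we obtain $\partial(f/h)=0$. So the P-recursive sequence $c=f/h$ takes its values in $k$.

To prove \eqref{goal} we may assume $\gamma\ne0$. We first locate the poles of $\gamma(n)$. The sequence $\gamma$ satisfies a recurrence of some order $q\ge1$, whose first and last coefficients are nonzero. Let $r=\dim M(f)$. By Lemma~2(b) we can choose, one after the other, $r$ blocks of $q+1$ consecutive indices, such that any choice of one index $j$ in each block gives a basis $(\sigma^jf)$ of $M(f)$. Let $[0,l_0]$ contain these blocks. List the following nonzero elements of $K(x)$:
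\begin{itemize}
\item the coefficients of $f,\sigma f,\ldots,\sigma^{l_0}f$ in each of these bases;
\item the coefficients of the recurrence of $\gamma$, shifted by $0,1,\ldots,l_0$.
\end{itemize}
Let $C^\circ=\Spec O$ be an affine open subset of $C$ on which $\ord_v\partial=0$. Write each listed element as a quotient of two elements of $O[x]$, and let $\theta\in O[x]$ be the product of all numerators and denominators.

Take $n$ large with $f(n),\ldots,f(n+l_0)$ nonzero, and a place $v$ of $C^\circ$ at which $\theta(n)$ is a unit. The minimum of $v(f(n+j))$ over $[0,l_0]$ is attained on each of our bases. Hence there is a block on which it is attained at \emph{every} index. So $q$ consecutive members of the sequence of integers
\begin{equation}
\eta_j=v(f(n+j+1))-v(f(n+j)),\qquad 0\le j<l_0,
\end{equation}
vanish. On the other hand, $\eta_j$ is the value at $v$ of the regular function $(t_v/\partial t_v)\,\gamma(n+j)$. Reducing the recurrence of $\gamma$ at $v$, we see that the $\eta_j$ satisfy a recurrence of order $q$ whose first and last coefficients never vanish in this range. Thus all $\eta_j$ are zero, and $\gamma(n)$ is regular at $v$.

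At the other places of $C^\circ$, the logarithmic derivative $\gamma(n)$ has at most simple poles. So $\theta(n)\gamma(n)\in O$. By \eqref{der}, its poles outside $C^\circ$ have bounded order. Lemma~3(a) now shows that $\theta\gamma$ is a $k'$-linear combination of elements of $K$. Consequently $\gamma\in k'(C)$, and \emph{every pole of $\gamma$ lies over a place of $k(x)(C)/k(x)$}.

Next we show that $w\in k'(C)$. Take a shortest linear relation over $k'(C)$ between shifts of $f$, and divide it by one of its terms. It becomes $1+\sum\tau_j=0$, where $\partial\tau_j/\tau_j\in k'(C)$ because the shifts of $\gamma$ lie in $k'(C)$. Its derivative is a shorter relation, so every $\tau_j$ lies in $k'$. Hence $\sigma^lf/f\in k'(C)$ for some $l\ge1$, and then $\sigma^{lj}f/f\in k'(C)$ for all $j$. The $\sigma^{lj}f$ span $M(f)$ by (R4), so $w\in k'(C)$.

A zero or a pole of $w$ is a pole of $\gamma$ or a zero of $\partial$, so it lies over a place of $k(x)(C)$. Since $k(x)$ is algebraically closed in $k'$, such a place has a single extension to $k'(C)$, which is unramified. So the divisor of $w$ is defined over $k(x)$. It is principal over $k(x)$, because the dimension of a Riemann--Roch space does not change under extension of the constants. Thus $w/\rho\in k'$ for some $\rho\in k(x)(C)^*=K(x)^*$. This proves \eqref{goal} and Lemma~4.

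\subsubsection*{Step 3. An auxiliary differential polynomial}

Apply Lemma~4 to the primes in \eqref{fact} which divide their derivative in $R_\infty$. After renumbering, we get
\begin{equation}\label{fact2}
a=c\cdot h\cdot b^d\cdot g,\qquad g=f_1^{\nu_1}\cdots f_I^{\nu_I},\qquad f_i\nmid\partial f_i\ \text{ in } R_\infty,
\end{equation}
with $c$ P-recursive over $k$ and $h$ hypergeometric. For large $n\in E$, the element $h(n)g(n)$ is a nonzero $d$-th power. In Steps 3 and 4 we assume that $I\ge1$ and derive a contradiction.

Put $F=f_1\cdots f_I$, $r=\dim M(F)$ and $r_i=\dim M(f_i)$. No $f_i$ divides $\partial F$. Hence, for every $j$, no prime ideal of height one in $R_1$ contains both $\sigma^jF$ and $\partial\sigma^jF$. Let
\begin{equation}
\ell_j=\frac{\sigma^jF}{F},\qquad \ell_j'=\partial\ell_j,
\end{equation}
and let $V\subset R_1[1/F]$ be their span over $K(x)$. This space contains $1$. By Leibniz' rule it is spanned by the $\ell_j,\ell'_j$ for any set of indices $j$ giving a basis $(\sigma^jF)$ of $M(F)$. Let $V^s$ be the span of the products of $s$ elements of $V$, and put
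\begin{equation}
B=\bigoplus_{s\ge0}V^s,\qquad X=\operatorname{Proj}B,\qquad D=\dim X .
\end{equation}
Then $X$ is an integral projective variety over $K(x)$, on which the elements of $V$ are linear forms. We claim that, for $j$ outside a null set,
\begin{equation}\label{codim}
\{\ell_j=\ell'_j=0\}\ \text{ is empty or has codimension at least $2$ in } X .
\end{equation}

The natural morphism $\Spec R_1[1/F]\to X$ is dominant, so it is flat and surjective over a dense open set $U\subset X$. Above a point of codimension one of $U$ there is a prime of height one of $R_1[1/F]$. So $\ell_j$ and $\ell'_j$ cannot both vanish at such a point. There remain finitely many points of codimension one outside $U$. Evaluation at one of them is a nonzero $K(x)$-linear map $\lambda$ from $V$ to its residue field. Consider the map $y\mapsto\lambda(y/F)$ on $M(F)$. If it is zero, then $y\mapsto\lambda(\partial(y/F))$ is $K(x)$-linear and nonzero. In both cases, Lemma~2(b) shows that $\lambda(\ell_j)=\lambda(\ell'_j)=0$ only for a null set of $j$. This proves \eqref{codim}.

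When \eqref{codim} holds, we have
\begin{equation}\label{hilb}
\dim\, V^s/\bigl(\ell_jV^{s-1}+\ell'_jV^{s-1}\bigr)\ \le\ C_0\,s^{D-2}\qquad(s\ge1),
\end{equation}
where $C_0$ depends \emph{neither on $s$ nor on $j$}. To see this, write $B$ as the quotient of a polynomial ring in $q=\dim V$ variables by an ideal generated in degrees at most $\delta$, with $\delta\ge1$. Choose $\max(D-1,0)$ further linear forms which, together with $\ell_j$ and $\ell_j'$, have no common zero on $X$. By Macaulay's bound~\cite{Lazard}, a homogeneous ideal in $q$ variables which is generated in degrees at most $\delta$, and has no projective zero, contains all forms of degree at least $q\delta$. So $B/(\ell_j,\ell'_j)$ is generated by the monomials of degree less than $q\delta$, as a module over the polynomials in the further forms. This gives \eqref{hilb}.

On the other hand, $\dim V^s\ge s^D/D!$ by Noether normalization. We now fix integers $N$ and $s$ with
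\begin{equation}\label{Ns}
s^2>C_0\,D!\,N,\qquad N>4rs,\qquad N\ge r_1+\cdots+r_I ,
\end{equation}
for instance $N=4rs+1$ with $s$ large. The elements of $M(F)$ divisible by $f_1$ form a proper subspace, by (R3). So Lemma~2(a) and (b) allow us to build, one element at a time, a set $J\ni0$ of $N+1$ indices such that:
\begin{itemize}
\item $E_J$ is not null;
\item any $r$ of the $\sigma^jF$, $j\in J$, form a basis of $M(F)$, and for each $i$ any $r_i$ of the $\sigma^jf_i$, $j\in J$, form a basis of $M(f_i)$;
\item for $j\in J\setminus\{0\}$, condition \eqref{codim} holds and $f_1\nmid\sigma^jF$.
\end{itemize}
By \eqref{hilb} and \eqref{Ns}, the $N$ subspaces $\ell_jV^{s-1}+\ell'_jV^{s-1}$ of $V^s$ have a nonzero intersection. We obtain a \emph{nonzero} element $P$ of $\mathcal F$ with
\begin{equation}\label{aux}
P=\ell_j\,Q_j+\ell'_j\,Q'_j,\qquad Q_j,Q'_j\in V^{s-1},\qquad\text{for every } j\in J\setminus\{0\}.
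\end{equation}

\subsubsection*{Step 4. Counting multiple zeros}

Put $\rho_j=\sigma^jh/h\in K(x)^*$. Let $\Theta\subset K(x)^*$ be the finite set consisting of the $\rho_j$ for $j\in J$, and of the nonzero coefficients which appear when we write:
\begin{itemize}
\item each $\sigma^jF$ and each $\sigma^jf_i$, $j\in J$, in each of the bases extracted from $J$;
\item each $Q_j$ and $Q'_j$ as a form of degree $s-1$ in the $\ell_{j'},\ell'_{j'}$, $j'\in J$.
\end{itemize}
Let $S$ be the set of large $n\in E_J$ with $P(n)\ne0$. It is not null. For $n\in S$ and a place $v$, put
\begin{equation}
\varepsilon_v=|\ord_v\partial|+\sum_{\theta\in\Theta}|v(\theta(n))| .
\end{equation}
Then $\sum_v\varepsilon_v=O(1)$, where $O(1)$ denotes a quantity bounded independently of $n$. For $j\in J$ we define the nonnegative integers
\begin{equation}
e_j=v(F(n+j))-\min_{j'\in J}v(F(n+j')),\qquad
e_{ij}=v(f_i(n+j))-\min_{j'\in J}v(f_i(n+j')),
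\end{equation}
which depend on $n$ and $v$. A principal divisor has degree zero, so the sum
\begin{equation}
H(n)=\sum_v e_j
\end{equation}
does not depend on $j$. We show that $H(n)$ is bounded on $S$.

At a given place, at most $r-1$ indices $j$ have $e_j>\varepsilon_v$. Otherwise these indices would provide a basis, and the minimum over $J$ could not be attained. In the same way, at most $r_i-1$ indices have $e_{ij}>\varepsilon_v$. By \eqref{Ns} there is an index $j_0\in J$ with $e_{ij_0}\le\varepsilon_v$ for all $i$. It follows that
\begin{equation}\label{compare}
\sum_i e_{ij}-I\varepsilon_v\ \le\ e_j\ \le\ \sum_i e_{ij}.
\end{equation}

Suppose that $\varepsilon_v=0$. The elements $h(n+j)g(n+j)$, $j\in J$, are $d$-th powers, and the $h(n+j)$ all have the same valuation. Comparing $j$ with $j_0$, we find that $d$ divides $\sum_i\nu_ie_{ij}$. Since $0<\nu_i<d$, the integer $e_j=\sum_ie_{ij}$ \emph{cannot be equal to $1$}. Put $e_j^-=\max(e_j-1,0)$. We have shown that $e_j^-\ge e_j/2-\varepsilon_v$ at every place, and therefore
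\begin{equation}\label{lower}
\sum_v\ \sum_{j\in J\setminus\{0\}}e_j^-\ \ge\ \frac N2\,H(n)-O(1).
\end{equation}

For an upper bound, note that $v(\ell_j(n))=e_j-e_0$. Using \eqref{der}, and treating the cases $e_0=0$ and $e_0\ge1$ separately, we get for all $j\in J$
\begin{equation}
\min\bigl(v(\ell_j(n)),\,v(\ell'_j(n))\bigr)\ \ge\ e_j^--2e_0-\varepsilon_v .
\end{equation}
At each place we may use whichever of the $N$ expressions \eqref{aux} is best. This gives
\begin{equation}
v(P(n))\ \ge\ \max_{j\ne0}e_j^-\ -\ 2s\,e_0\ -\ (s+1)\,\varepsilon_v .
\end{equation}
As $P(n)\ne0$, the left-hand sides add up to zero, so $\sum_v\max_{j\ne0}e_j^-\le2sH(n)+O(1)$. At each place, all but $r-1$ of the $e_j^-$ are at most $\varepsilon_v$. Hence
\begin{equation}\label{upper}
\sum_v\ \sum_{j\in J\setminus\{0\}}e_j^-\ \le\ 2rs\,H(n)+O(1).
\end{equation}
Since $N>4rs$, the inequalities \eqref{lower} and \eqref{upper} give $H(n)=O(1)$.

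Fix $j\in J\setminus\{0\}$ and put $w=\rho_j\,\sigma^jg/g\in\mathcal F^*$. For $n\in S$ the value $w(n)$ is a $d$-th power. Its degree is bounded, because by \eqref{compare} the degree of $f_i(n+j)/f_i(n)$ is at most $\sum_ve_{i0}\le H(n)+O(1)$. So Lemma~3(b) applies to $w$.

Let $v_1$ be the valuation of $\mathcal F$ given by the multiplicity of the prime $f_1$, which is well defined by (R2). It is trivial on $k'$. Indeed, suppose that $\partial(f_1^e\,y/y')=0$, with $e\ne0$ and $y,y'\in R_\infty$ prime to $f_1$. Then $f_1$ divides $e\,yy'\,\partial f_1$, against \eqref{fact2}. So the restriction of $v_1$ to $k'(C)$ is an integer multiple, possibly zero, of the order at a place of $k'(C)/k'$. By Lemma~3(b), $d$ divides $v_1(w)$. But $f_1\nmid\sigma^jF$, so $v_1(w)=-\nu_1$. This contradiction shows that $I=0$.

\subsubsection*{Step 5. The hypergeometric factor}

We now have $a=c\,h\,b^d$, and $h(n)$ is a $d$-th power for large $n\in E$. After another finite extension of $K$ we can write
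\begin{equation}
\frac{\sigma h}{h}=\lambda\prod_{\alpha\in K}(x-\alpha)^{m_\alpha},
\qquad
\frac{\sigma^l h}{h}=\lambda^l\prod_{\alpha\in K}(x-\alpha)^{m_\alpha+m_{\alpha+1}+\cdots+m_{\alpha+l-1}},
\end{equation}
with finitely many nonzero integers $m_\alpha$. By Lemma~2(a) there is an $l\ge1$ such that the second expression is a $d$-th power at infinitely many integers $x=n$.

Let $\alpha\in K\setminus k$. For all but finitely many $n$, the zeros of $n-\alpha$ on $C$ are simple, and $\lambda$ and the other factors $n-\alpha'$ of the product are units at these zeros. Hence $d$ divides $m_\alpha+\cdots+m_{\alpha+l-1}$. By descending induction along $\alpha+\mathbb Z$, it divides every $m_\alpha$ with $\alpha\notin k$. Therefore
\begin{equation}
h(n)=h_0\,\lambda^n\,c_1(n)\,b_1(n)^d,
\end{equation}
with $h_0\in K^*$, $c_1$ hypergeometric over $k$, and $b_1$ hypergeometric over $K$. Taking $d$-th roots of $h_0$ and $\lambda$ in $\overline K$, we obtain the second alternative of Theorem~2. This completes the proof of Theorems~1 and~2.

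\section{Function fields versus number fields}\label{versus}

The derivation $\partial$ is what turns a multiple zero into a condition of codimension two, and we have no substitute for it over a number field. Our results thus say nothing about $d$-th roots of the factor $c$ in \eqref{main}. We add two remarks on how they relate to numerical sequences.

\subsection{Integer sequences depending on a parameter}

Let $a_n\in\mathbb Z[t]$ be a P-recursive sequence with $a_n(0)=1$. Assume that $a_n(t_0)$ is the $d$-th power of an integer for all $n\ge 0$ and all integers $t_0$. By Hilbert's irreducibility theorem $a_n=b_n^d$ with $b_n\in\mathbb Q[t]$, and we can take $b_n(0)=1$. The Corollary shows that $(b_n)$ is P-recursive. For such families, Pisot's conclusion holds with no constant factor.

\subsection{Density zero versus finiteness}

Let $c$ be any P-recursive sequence over $k$. The polynomial $1+c(n)\,t$ is a $d$-th power in $k(t)$ exactly when $c(n)=0$. So the exceptional sets of Theorem~2 include the zero sets of all P-recursive sequences. Describing them as finite unions of progressions and finite sets would prove the Skolem--Mahler--Lech theorem for recurrences with polynomial coefficients. This is a question of Rubel (see~\cite{BBY,Wibmer}) which, to our knowledge, is still open.

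\section{Conclusion}

Over a function field of characteristic zero, we have shown that a P-recursive sequence of $d$-th powers is the $d$-th power of a P-recursive sequence, up to a P-recursive factor with values in the constant field. We did so by factoring the sequence in a Picard--Vessiot ring. A prime factor which divides its derivative is hypergeometric up to such a factor. Every other prime factor has multiplicity divisible by $d$, since otherwise its shifts would have more multiple zeros than one auxiliary differential polynomial allows. The same question for P-recursive sequences over number fields is left open.

\appendix
\section{Picard--Vessiot rings and the proof of Lemma 1}

We use the following facts, valid for any ring $R=\Omega(x)[Y,1/\det Y]$ as in \eqref{rings}. See \cite[Chapters 1 and 4]{vdPS}, and also~\cite{Wibmer} for the realization by sequences.
\begin{itemize}
\item $R$ is a Picard--Vessiot ring: its only $\sigma$-stable ideals are $0$ and $R$.
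\item The $\Omega(x)$-automorphisms of $R$ commuting with $\sigma$ form a linear algebraic group $G$ over $\Omega$, acting by $Y\mapsto Yg$. The scheme $\Spec R$ is a $G$-torsor. More precisely,
\begin{equation}\label{torsor}
R\otimes_{\Omega(x)}R\ \simeq\ R\otimes_\Omega\Omega[G]
\end{equation}
as $R$-algebras with an action of $\sigma$, the action on $\Omega[G]$ being trivial.
\item After multiplying $Y$ on the left by a matrix over $\Omega(x)$, one has $A\in G(\Omega(x))$, $Y(n)\in G(\Omega)$, and $R=\Omega(x)\otimes_\Omega\Omega[G]$.
\item $R$ is a product of $[G:G^\circ]$ domains, permuted cyclically by $\sigma$. Their idempotents are the indicator functions of the residue classes modulo $[G:G^\circ]$. Each corresponding section of $Y$ generates a Picard--Vessiot ring with group $G^\circ$.
\end{itemize}

A nonzero P-recursive sequence is an entry of a matrix $Y$ for its companion system. Passing to sections, we may assume that $G$ is connected and that $Y(n)\in G(\Omega)$. Write $G=U\rtimes L$, with $U$ unipotent and $L$ reductive. We have $L=(L^{sc}\times T)/\Gamma$, where $L^{sc}$ is semisimple and simply connected, $T$ is a torus, and $\Gamma$ is finite and central. Embed $\Gamma$ in a torus $Z$, and put
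\[
L'=(L^{sc}\times T\times Z)/\Gamma,\qquad G'=U\rtimes L' .
\]
Then $G'$ is a central extension of $G$ by $Z$, and the derived group of $L'$ is $L^{sc}$.

By Hilbert's Theorem~90, $A$ lifts to $A'\in G'(\Omega(x))$. Lifting one initial value, we get a solution $Y'(n)\in G'(\Omega)$ of the lifted system which lies above $Y(n)$. Its ring contains $R$, and its group $H\subset G'$ maps onto $G$. Thus $H^\circ Z=G'$, and the reductive quotient of $H^\circ$ has derived group $L^{sc}$. The Picard group of such a group is trivial~\cite{FI}, so $\Omega[H^\circ]$ is a unique factorization domain.

Passing to sections once more, we obtain a ring $R_0\simeq\Omega(x)\otimes_\Omega\Omega[H^\circ]$, and we again write $A$ and $Y$ for its matrices. This ring is geometrically integral over $\Omega(x)$. It is a localization of $\Omega[H^\circ][x]$, hence a unique factorization domain. By Rosenlicht's theorem~\cite{Rosenlicht}, its units are the products of an element of $\Omega(x)^*$ by $\psi(Y)$, where $\psi$ is a character of $H^\circ$. They are hypergeometric, since $\sigma\psi(Y)=\psi(A)\psi(Y)$. This proves (R1).

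As in~\cite{HS}, differentiating $\sigma Y=AY$ shows that the block triangular Toeplitz matrix with blocks $Y,\partial Y,\ldots,\partial^sY/s!$ solves a linear difference system over $\Omega(x)$. So $R_s$ is a Picard--Vessiot ring, which gives (R3). Let $G_s$ be its group. The morphism $\Spec R_{s+1}\to\Spec R_s$ is dominant and equivariant. Hence $G_{s+1}\to G_s$ is surjective, and the morphism is a torsor under its kernel. This kernel fixes $Y$, so it consists of unipotent matrices. In characteristic zero, a unipotent group is isomorphic to an affine space as a variety, and its torsors over an affine scheme are trivial. This gives (R2).

It remains to prove (R4). Let $R=R_s$, which is a domain. If $\mathfrak a$ is a nonzero $\sigma^l$-stable ideal, then $\mathfrak a\cdot\sigma\mathfrak a\cdots\sigma^{l-1}\mathfrak a$ is a nonzero $\sigma$-stable ideal, so $\mathfrak a=R$. An element of $R$ fixed by $\sigma^l$ takes finitely many values, so it lies in $\Omega$.

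It follows that any $\sigma^l$-stable $R$-submodule $\mathcal N$ of $R\otimes_\Omega\Omega[G_s]$ is generated by $\mathcal N\cap\Omega[G_s]$. Otherwise, pass to the quotient by the submodule that this intersection generates, and take a nonzero element $y$ in the image of $\mathcal N$ with minimal support in a basis of the quotient of $\Omega[G_s]$. By the statement on ideals, we may assume that one coefficient of $y$ is $1$. Then $\sigma^ly-y$ has smaller support and vanishes. So $y$ has its coefficients in $\Omega$, a contradiction.

In particular, every such $\mathcal N$ is $\sigma$-stable. If $W\subset R$ is a $\sigma^l$-stable $\Omega(x)$-subspace, we apply this to $\mathcal N=R\otimes_{\Omega(x)}W$ through \eqref{torsor}, and find that $\sigma W\subset W$. This proves (R4).

\end{document}
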